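\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\begin{document}

\title[The energy-critical NLS on $\T^4$]{A short proof of global well-posedness for the\\ energy-critical nonlinear Schr\"odinger equation on $\T^4$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Yue's theorems on the cubic Schr\"odinger equation on a rational or irrational four-dimensional torus. Defocusing $H^1$ solutions are global, and so are focusing solutions whose kinetic energy stays uniformly below that of the Euclidean ground state. The proof counts how often a solution can concentrate in a short time. The spacetime bound on $\R^4$ limits the number of concentrations near a given scale and spacetime point, and Bessel's inequality for the initial datum limits the number of such clusters. No profile decomposition, stability theory or induction on energy is used on the torus.
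\end{abstract}

\maketitle

\section{Introduction}

Fix $\lambda_1,\dots,\lambda_4>0$, with no condition on their ratios, and let $\Lambda=\prod_{i}\lambda_i\Z$ and $\T^4=\R^4/\Lambda$. The subject of this paper is the cubic nonlinear Schr\"odinger equation (NLS)
\begin{equation}\label{eq:NLS}
(i\partial_t+\Delta)u=\mu F(u),\qquad F(u)=|u|^2u,
\end{equation}
on $\T^4$. It is defocusing for $\mu=+1$ and focusing for $\mu=-1$. Its mass and energy are
\[
M(u)=\int_{\T^4}|u|^2\,dx,\qquad E(u)=\int_{\T^4}\Big(\frac12|\nabla u|^2+\frac\mu4|u|^4\Big)\,dx .
\]

\subsection{The defocusing case ($\mu=+1$)}
We give a new proof of the following theorem. The space $X^1(I)\subset C(I;H^1(\T^4))$ is recalled in Section~\ref{sec:spaces}.

\begin{thm}[Defocusing GWP, Yue \cite{Yue}]\label{thm:def}
Let $\mu=+1$ and $0<T<\infty$. For each $u_0\in H^1(\T^4)$, equation \eqref{eq:NLS} has exactly one solution $u\in X^1([-T,T])$ with $u(0)=u_0$. Its mass and energy are constant in time, and $u_0\mapsto u$ is continuous from $H^1(\T^4)$ to $X^1([-T,T])$.
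\end{thm}

In Euclidean space, the large data energy-critical theory begins with Bourgain's radial theorem \cite{B99}. General data were treated by Colliander--Keel--Staffilani--Takaoka--Tao \cite{CKSTT} on $\R^3$, and by Ryckman--Vi\c{s}an \cite{RV} and Vi\c{s}an \cite{V} on $\R^4$. On tori, the scale-invariant Strichartz estimates are due to Bourgain \cite{B93}, Bourgain--Demeter \cite{BD} and Killip--Vi\c{s}an \cite{KV16}. The critical local theory is due to Herr--Tataru--Tzvetkov \cite{HTT,HTT4}; see \cite{KV16} for irrational tori.

Ionescu--Pausader \cite{IP,IP2} showed how to pass from the Euclidean theorems to large periodic data, and \cite{Yue} follows their method. One decomposes a minimizing sequence of data into profiles, constructs a periodic solution for each profile, estimates the interactions of these solutions with each other and with the remainder, and applies a stability theorem. Chen--Wang \cite{CW}, working on $\T^3$, recently removed the induction on energy from this scheme while keeping its other steps. Kwak \cite{Kwak} found a proof without perturbation theory which covers higher dimensions. He takes weak limits of rescaled solutions, establishes a distributional form of scattering and a nonlinear inverse theorem, and reaches a contradiction by describing a triple weak limit in two ways.

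The proof below is a direct count. We control solutions by
\[
S_I(u)=\int_I\|u(t)^2\|_{H^1(\T^4)}^2\,dt .
\]
Cut a very short time interval into $J$ pieces on which $S$ equals a small constant. On each piece the solution concentrates at some scale and point. Group these $J$ concentrations into clusters of comparable scale and nearby position in spacetime.
\begin{enumerate}
\item After rescaling, a whole cluster is seen in a single solution $v$ on $\R^4$. Each member contributes a fixed amount to $\iint|v|^6$. So the Euclidean theorem bounds the size of a cluster.
\item The incoming free wave of $v$ has norm bounded below, and it is already present in the initial datum on the torus. The waves of different clusters are asymptotically orthogonal. So Bessel's inequality bounds the number of clusters.
\end{enumerate}
This bounds $J$. Only finitely many weak limits are taken, all from the same sequence of solutions. There is no approximate solution to build and no remainder to estimate.

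Several ingredients are borrowed. Finding one concentration on each subinterval goes back to \cite{B99}. Frames and the extinction of concentrated free waves come from \cite{IP,IP2}, and the orthogonality of frames is familiar from \cite{BG,Ker}. Lemma~\ref{lem:bil} is the bilinear estimate of \cite{HTT,HTT4}, which we reprove by their strip decomposition. The closest earlier work is \cite{Kwak}: Propositions~\ref{prop:profile} and~\ref{prop:incoming} are versions of his weak limit and weak scattering statements. The contribution of this paper is the count (1)--(2), together with the use of $S_I$ and the inequality \eqref{eq:key}, which make the supporting proofs short.

Apart from standard harmonic analysis and the basic properties of the function spaces, we quote the Strichartz estimates (Lemma~\ref{lem:str} and \cite{KT}) and the Euclidean spacetime bound (Theorem~\ref{thm:R4}). The proofs in \cite{Yue,Kwak} also take the Strichartz estimates and the Euclidean theory as given.

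\subsection{The focusing case ($\mu=-1$)}
The ground state $W(x)=(1+|x|^2/8)^{-1}$ solves $\Delta W+W^3=0$ on $\R^4$. Put $G=\|\nabla W\|_{L^2(\R^4)}^2$. The energy of $W$ is $G/4$, and the sharp Sobolev inequality reads
\begin{equation}\label{eq:sobR}
\|f\|_{L^4(\R^4)}^4\le G^{-1}\|\nabla f\|_{L^2(\R^4)}^4 .
\end{equation}

\begin{thm}[Focusing GWP, Yue \cite{Yue}]\label{thm:foc}
Let $\mu=-1$, and let $u$ be the maximal solution of \eqref{eq:NLS} with $u(0)=u_0\in H^1(\T^4)$ and lifespan $I$. If
\[
\sup_{t\in I}\|\nabla u(t)\|_{L^2(\T^4)}^2<G,
\]
then $I=\R$, and $u\in X^1([-T,T])$ for every $T<\infty$.
\end{thm}

To state a condition on the data alone, fix $c_*>0$ such that
\begin{equation}\label{eq:sobT}
\|f\|_{L^4(\T^4)}^4\le G^{-1}\big(\|\nabla f\|_{L^2}^2+c_*M(f)\big)^2\qquad\text{for all }f\in H^1(\T^4).
\end{equation}
Such a constant exists by \cite{HV}. Yue's modified energies are
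\[
E_*=E+\frac{c_*}{2}M,\qquad E_{**}=E_*+\frac{c_*^2}{4G}M^2 .
\]

\begin{cor}[Yue \cite{Yue}]\label{cor:foc}
Let $\mu=-1$. The conclusions of Theorem~\ref{thm:def} hold on the set of $u_0\in H^1(\T^4)$ that satisfy one of the following conditions:
\begin{enumerate}
\item[(a)] $\|\nabla u_0\|_{L^2}^2+c_*M(u_0)<G$ and $E_*(u_0)<G/4$;
\item[(b)] $\|\nabla u_0\|_{L^2}^2<G$ and $E_{**}(u_0)<G/4$.
\end{enumerate}
\end{cor}

The Euclidean counterparts are due to Kenig--Merle \cite{KM} for radial data, Killip--Vi\c{s}an \cite{KV10} in dimensions $d\ge5$, and Dodson \cite{D} for $d=4$. A bound on the kinetic energy passes to weak limits, so our argument treats both signs at once.

\subsection{Outline of the paper}
Section~\ref{sec:trap} deduces Corollary~\ref{cor:foc} from Theorem~\ref{thm:foc}. Section~\ref{sec:spaces} recalls the function spaces. Section~\ref{sec:local} proves two product estimates, from which the local theory and a concentration lemma follow. Section~\ref{sec:profiles} studies weak limits of rescaled solutions, and Section~\ref{sec:main} carries out the count.

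\section{Energy trapping in the focusing case}\label{sec:trap}

The argument of this section is that of \cite{KM,Yue}.

\begin{proof}[Proof of Corollary~\ref{cor:foc}, assuming Theorem~\ref{thm:foc}]
Let $u$ be the maximal solution given by Proposition~\ref{prop:lwp}. In case (a), put $y(t)=\|\nabla u(t)\|_{L^2}^2+c_*M(u)$ and $\mathcal E=E_*(u)$. In case (b), put $y(t)=\|\nabla u(t)\|_{L^2}^2$ and $\mathcal E=E_{**}(u)$. The quantity $\mathcal E$ is conserved. Whenever $y\le G$, inequality \eqref{eq:sobT} gives
\[
\|u\|_{L^4}^4\le y\quad\text{in case (a)},\qquad \|u\|_{L^4}^4\le y+2c_*M+c_*^2M^2/G\quad\text{in case (b)}.
\]
In both cases, therefore, $y\le G$ implies $y\le4\mathcal E<G$. Since $y$ is continuous and $y(0)<G$, we have $y\le4\mathcal E$ on the whole lifespan. Theorem~\ref{thm:foc} shows that $u$ is global, and Proposition~\ref{prop:lwp} gives the other assertions.
\end{proof}

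\section{Function spaces}\label{sec:spaces}

Implicit constants may depend on $\Lambda$. Frequencies $\xi$ lie in $\Lambda^*=\prod_i(2\pi/\lambda_i)\Z$. From now on $L,M,N,R$ denote dyadic numbers $\ge1$. Fix a smooth radial $\psi$ with values in $[0,1]$, equal to $1$ for $|\xi|\le1$ and to $0$ for $|\xi|\ge2$. Let $P_{\le N}$ have symbol $\psi(\xi/N)$. Put $P_1=P_{\le1}$, $P_N=P_{\le N}-P_{\le N/2}$ for $N\ge2$, and $u_N=P_Nu$. For $C\subset\R^4$, let $P_C$ be the sharp Fourier projection onto $C$. The bracket $\la\cdot,\cdot\ra$ is the $L^2$ inner product in space.

Let $H$ be a Hilbert space. A $U^p$ atom is a step function $\sum_k\mathbf 1_{[t_{k-1},t_k)}\phi_k$ with $-\infty<t_0<\dots<t_m\le\infty$ and $\sum_k\|\phi_k\|_H^p=1$. The space $U^p$ consists of the $\ell^1$ combinations of atoms, with the atomic norm. The space $V^2$ consists of the right-continuous $v:\R\to H$ that vanish at $-\infty$ and for which
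\[
\|v\|_{V^2}^2=\sup_{t_0<\dots<t_m\le\infty}\sum_k\|v(t_k)-v(t_{k-1})\|_H^2
\]
is finite, where $v(\infty):=0$. We write $u\in U^p_\Delta$ if $e^{-it\Delta}u\in U^p$ with $H=L^2(\T^4)$.

\begin{definition}[\cite{HTT}]
The spaces $X^s$ and $Y^s$ are defined by the norms
\[
\|u\|_{X^s}^2=\sum_{\xi}\la\xi\ra^{2s}\|e^{it|\xi|^2}\hat u(t,\xi)\|_{U^2}^2,\qquad
\|u\|_{Y^s}^2=\sum_{\xi}\la\xi\ra^{2s}\|e^{it|\xi|^2}\hat u(t,\xi)\|_{V^2}^2 .
\]
For a compact interval $I$, the restriction spaces are $X^s(I)$ and $Y^s(I)$. Elements of $X^s(I)$ are also required to lie in $C(I;H^s)$.
\end{definition}

We use the following standard facts; see \cite[Section 2]{HHK} and \cite[Section 2]{HTT}. First, $Y^0\hookrightarrow U^p_\Delta$ for $p>2$, and
\[
\|u\|_{L^\infty(I;H^s)}\lesssim\|u\|_{Y^s(I)}\lesssim\|u\|_{X^s(I)},\qquad \|e^{it\Delta}f\|_{X^s(I)}\lesssim\|f\|_{H^s}.
\]
Second, the $X^s$ norm on the union of two adjacent intervals is at most a constant times the sum of the two norms. Third, the norms are weighted $\ell^2$ sums over $\xi$, so Fourier multipliers act as they do on $H^s$. In particular, projections onto boundedly overlapping sets are square summable, and $P_{\le N}u\to u$ in $X^s(I)$.

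Finally, let $t_0\in I$ and $\cI f(t)=\int_{t_0}^te^{i(t-t')\Delta}f(t')\,dt'$. For $f\in L^1(I;W^{1,1}(\T^4))$,
\begin{equation}\label{eq:dual}
\|\cI f\|_{X^1(I)}\lesssim\sup_{\|g\|_{Y^0(I)}\le1}\int_I\int_{\T^4}(|f|+|\nabla f|)\,|g|\,dx\,dt .
\end{equation}
Indeed, \cite[Proposition 2.11]{HTT} bounds $\|\cI h\|_{X^0(I)}$ by the supremum of $|\iint h\bar g|$ over the same $g$, for $h\in L^1(I;L^2)$. Apply this to $P_{\le N}f$ and $P_{\le N}\nabla f$, move the projection onto $g$, and let $N\to\infty$.

In the rest of this section and in the next, $I$ is compact with $|I|\le1$ unless stated otherwise, and spacetime norms are taken over $I\times\T^4$.

\begin{lem}[Strichartz estimate \cite{BD}, {\cite[Theorem 1.1]{KV16}}]\label{lem:str}
For $p>3$,
\[
\|e^{it\Delta}P_{\le M}f\|_{L^p}\lesssim_p M^{2-6/p}\|f\|_{L^2(\T^4)}.
\]
\end{lem}

By Galilean invariance, the same bound holds for frequencies in any cube of side $O(M)$. It extends to $U^p_\Delta$ atoms by summing $p$-th powers, and hence to $Y^0$. So if $u$ has spatial frequencies in such a cube, then
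\begin{equation}\label{eq:str}
\|u\|_{L^p}\lesssim M^{2-6/p}\|u\|_{Y^0}\qquad(3<p<\infty).
\end{equation}
The case $p=10/3$ and H\"older's inequality give, for the same $u$,
\begin{equation}\label{eq:interp}
\|u\|_{L^4}\lesssim M^{1/6}\|u\|_{Y^0}^{5/6}\|u\|_{L^\infty}^{1/6}.
\end{equation}

\section{Local well-posedness and concentration}\label{sec:local}

A \emph{solution} on an arbitrary interval is a function that lies in $X^1$ on each compact subinterval and satisfies $u=e^{i(t-t_0)\Delta}u(t_0)-i\mu\cI F(u)$. All our estimates for solutions rest on the next lemma.

\begin{lem}[Bilinear estimates, cf.\ \cite{HTT,HTT4}]\label{lem:bil}
With $\kappa=1/30$,
\begin{align}
\|u_Mg\|_{L^2}&\lesssim M^{1/2}\|u_M\|_{L^4}\|g\|_{Y^0},\label{eq:bil1}\\
\|u_Mg_N\|_{L^2}&\lesssim\Big(\frac MN+\frac1M\Big)^{\kappa}\|u\|_{Y^1}\|g_N\|_{Y^0}\qquad(M\le N).\label{eq:bil2}
\end{align}
\end{lem}

\begin{proof}
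Partition $\R^4$ into cubes $C$ of side $M$. The products $u_MP_Cg$ have boundedly overlapping Fourier supports, so we may assume that $g=P_Cg$ for one cube. Then \eqref{eq:bil1} follows from H\"older's inequality and \eqref{eq:str}. So does \eqref{eq:bil2} if $N<4M$.

Let $N\ge4M$ and $\delta=M/N+1/M$. We may assume that the center $\xi_0$ of $C$ satisfies $|\xi_0|\ge N/4$, since otherwise $g_N=0$. It suffices to show that $\|fh\|_{L^2}\lesssim\delta^\kappa M$ when $f$ and $h$ have unit $Y^0$ norm and frequencies in $\{|\xi|\le2M\}$ and in $C$, respectively.

Suppose first that $f$ and $h$ are free solutions with these Fourier supports and with data of unit $L^2$ norm. Cut $C$ into the strips
\[
C_k=\{\xi\in C:\ kM^2\le(\xi-\xi_0)\cdot\xi_0<(k+1)M^2\},\qquad k\in\Z .
\]
Each strip has width $O(M^2/N)$. Measuring its unit neighborhood shows that it contains $O(\delta M^4)$ points of $\Lambda^*$. Put $h_k=P_{C_k}h$. Then $\|h_k\|_{L^\infty}\lesssim\delta^{1/2}M^2\|h_k(0)\|_{L^2}$ by Cauchy--Schwarz. By \eqref{eq:str} and \eqref{eq:interp}, on every unit time interval,
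\begin{equation}\label{eq:strip}
\|fh_k\|_{L^2}\le\|f\|_{L^4}\|h_k\|_{L^4}\lesssim\delta^{1/12}M\|h_k(0)\|_{L^2}.
\end{equation}
Let $\theta(t)$ be a translate of a fixed Schwartz function, with $\hat\theta$ supported in $[-1,1]$ and $|\theta|\ge1$ on $I$. On $C_k$ we have $|\xi|^2=|\xi_0|^2+2kM^2+O(M^2)$. So the time frequencies of $\theta fh_k$ lie within $O(M^2)$ of $-|\xi_0|^2-2kM^2$, and these functions are almost orthogonal in $L^2(\R\times\T^4)$. Now \eqref{eq:strip} and the decay of $\theta$ give $\|fh\|_{L^2}\lesssim\delta^{1/12}M$. Since $\|fh\|_{L^\infty}\lesssim M^4$, we obtain
\[
\|fh\|_{L^{5/2}}\lesssim\delta^{1/15}M^{8/5}.
\]

This bound extends to pairs of $U^{5/2}_\Delta$ atoms by summing $5/2$-th powers. Hence it holds for the general $f,h\in Y^0$ above. For these we also have $\|fh\|_{L^{5/3}}\le\|f\|_{L^{10/3}}\|h\|_{L^{10/3}}\lesssim M^{2/5}$. The inequality $\|fh\|_{L^2}^2\le\|fh\|_{L^{5/2}}\|fh\|_{L^{5/3}}$ finishes the proof.
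\end{proof}

\begin{prop}[Product estimates]\label{prop:prod}
We have
\begin{align}
\|ug\|_{L^2}&\lesssim\|u\|_{Y^1}\|g\|_{Y^0},\label{eq:prod}\\
S_I(u)&\lesssim\|u\|_{Y^1}^3\sup_NN^{1/2}\|u_N\|_{L^4}\lesssim\|u\|_{Y^1}^4 .\label{eq:inv}
\end{align}
\end{prop}

\begin{proof}
For each $\gamma>0$, the sum $\sum_{M\le N}(M/N+1/M)^\gamma$ is bounded uniformly in $N$. So by \eqref{eq:bil2}, the function $\sum_{M\le N/8}u_Mg_N$ has $L^2$ norm $O(\|u\|_{Y^1}\|g_N\|_{Y^0})$. Its frequencies have size $\sim N$, so these functions are almost orthogonal as $N$ varies. The rest of $ug$ is bounded by \eqref{eq:str} and Schur's test:
\[
\sum_{M>N/8}\|u_M\|_{L^4}\|g_N\|_{L^4}\lesssim\sum_{M>N/8}\Big(\frac NM\Big)^{1/2}\|u_M\|_{Y^1}\|g_N\|_{Y^0}\lesssim\|u\|_{Y^1}\|g\|_{Y^0}.
\]
This proves \eqref{eq:prod}.

Let $z$ be the supremum in \eqref{eq:inv}. By \eqref{eq:str}, $z\lesssim\|u\|_{Y^1}$. The geometric mean of \eqref{eq:bil1} and \eqref{eq:bil2} gives
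\[
L\|P_L(u^2)\|_{L^2}\lesssim L\sum_{N\ge L/8}\ \sum_{M\le N}\|u_Mu_N\|_{L^2}\lesssim(z\|u\|_{Y^1})^{1/2}\sum_{N\ge L/8}\frac LN\|u_N\|_{Y^1}.
\]
Square and sum over $L$, using Young's inequality, to get \eqref{eq:inv}.
\end{proof}

The local theory is known \cite{HTT4,KV16}. We include the usual proof, which needs only \eqref{eq:prod}.

\begin{prop}[Local well-posedness]\label{prop:lwp}
For each $\phi\in H^1(\T^4)$ there is $T>0$ such that all data $u_0$ in a neighborhood of $\phi$ have solutions in $X^1([-T,T])$, with Lipschitz dependence on $u_0$. Solutions are unique and conserve mass and energy. For any $T<\infty$, the solution map is continuous into $X^1([-T,T])$ on the set of data whose solutions exist on $[-T,T]$.
\end{prop}

\begin{proof}
Let $\|u\|_{\cM(I)}=\sup\{\|ug\|_{L^2}:\|g\|_{Y^0(I)}\le1\}$. By \eqref{eq:prod}, $\|u\|_{\cM(I)}\lesssim\|u\|_{X^1(I)}$. For $u\in X^1(I)$ and $I'\subset I$,
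\[
\|u\|_{\cM(I')}\lesssim|I'|^{1/2}\|P_{\le N}u\|_{L^\infty}+\|u-P_{\le N}u\|_{X^1(I)},
\]
so $\|u\|_{\cM(I')}\to0$ as $|I'|\to0$. If $f=u_1\overline{u_2}u_3$, the Leibniz rule and Cauchy--Schwarz give
\begin{equation}\label{eq:tri}
\iint(|f|+|\nabla f|)|g|\lesssim\|g\|_{Y^0}\sum_{\{i,j,k\}=\{1,2,3\}}\|u_i\|_{X^1}\|u_j\|_{\cM}\|u_k\|_{\cM}.
\end{equation}

Put $A=1+\|\phi\|_{H^1}$, take $\delta\ll A^{-1}$, and choose $I=[-T,T]$ with $\|e^{it\Delta}\phi\|_{\cM(I)}\le\delta$. Let $\|u_0-\phi\|_{H^1}\le\delta^2$ and $\Phi(u)=e^{it\Delta}u_0-i\mu\cI F(u)$. On the ball $\|u-e^{it\Delta}\phi\|_{X^1}\le\delta$, estimates \eqref{eq:dual} and \eqref{eq:tri} give
\[
\|\Phi(u)-e^{it\Delta}\phi\|_{X^1}\lesssim A\delta^2,\qquad\|\Phi(u)-\Phi(u')\|_{X^1}\lesssim A\delta\|u-u'\|_{X^1}.
\]
The contraction principle gives existence and Lipschitz dependence. Any two solutions have small $\cM$ norms on short intervals, so the same difference estimate gives uniqueness. The orbit of a solution over a compact interval is compact in $H^1$, so the local statement holds uniformly along it. Iterating finitely many times gives the continuity assertion.

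Mass is conserved because $u\in C_tH^1\cap C^1_tH^{-1}$. For the energy, write $P=P_{\le N}$ and compute
\[
E(Pu(t))\Big|_{t_0}^{t_1}=\mu\operatorname{Re}\int_{t_0}^{t_1}\big\la F(Pu)-PF(u),\ i\Delta Pu-i\mu PF(u)\big\ra\,dt .
\]
Let $N\to\infty$. By \eqref{eq:str} and the Littlewood--Paley inequality, $X^1(I)\hookrightarrow L^6$. So $F(Pu)$ and $PF(u)$ both tend to $F(u)$ in $L^2$, and the pairing with $PF(u)$ tends to zero. By \eqref{eq:tri}, both $\int\la\nabla F(Pu),\nabla Pu\ra\,dt$ and $\int\la\nabla F(u),\nabla P^2u\ra\,dt$ tend to $\int\la\nabla F(u),\nabla u\ra\,dt$. So the pairing with $\Delta Pu$ tends to zero too.
\end{proof}

The reason for using $S_I$ is the pointwise bound $|F(u)|+|\nabla F(u)|\lesssim(|u^2|+|\nabla(u^2)|)\,|u|$. By Cauchy--Schwarz it gives
\begin{equation}\label{eq:key}
\int_I\int_{\T^4}\big(|F(u)|+|\nabla F(u)|\big)|g|\,dx\,dt\lesssim S_I(u)^{1/2}\|ug\|_{L^2}.
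\end{equation}

\begin{lem}[$S_I$ controls the solution]\label{lem:control}
There is $\eta>0$, depending only on $\Lambda$, such that every solution on $I\ni t_0$ with $S_I(u)\le\eta$ satisfies $\|u\|_{X^1(I)}\lesssim\|u(t_0)\|_{H^1}$. Moreover, a solution on $[0,T)$ with $T<\infty$ and $S_{[0,T)}(u)<\infty$ extends beyond $T$.
\end{lem}

\begin{proof}
By \eqref{eq:dual}, \eqref{eq:key} and \eqref{eq:prod}, we have $\|\cI F(u)\|_{X^1(I)}\lesssim S_I(u)^{1/2}\|u\|_{X^1(I)}$. For small $\eta$ this term can be absorbed in Duhamel's formula, which proves the first claim. For the second, choose $t_0$ so close to $T$ that $T-t_0\le 1$ and $S_{[t_0,T)}(u)\le\eta$. For $t_0\le t'<t<T$, the same estimate gives
\[
\|e^{-it\Delta}u(t)-e^{-it'\Delta}u(t')\|_{H^1}\lesssim S_{[t',t]}(u)^{1/2}\|u(t_0)\|_{H^1}.
\]
Hence $u(t)$ has a limit $\phi$ in $H^1$ as $t\uparrow T$. Apply Proposition~\ref{prop:lwp} to this $\phi$, with datum $u(t)$ for $t$ close to $T$.
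\end{proof}

\begin{lem}[Concentration]\label{lem:conc}
For each $A>0$ there is $c=c(A)>0$ with the following property. Let $u$ be a solution on $I$ with $\|u\|_{L^\infty(I;H^1)}\le A$ and $S_I(u)=\eta$. Then there are $N$, $t_*$ and $x_*$ such that
\[
[t_*,t_*+cN^{-2}]\subset I\qquad\text{and}\qquad|u_N(t,x_*)|\ge cN\quad\text{for all }t\in[t_*,t_*+cN^{-2}].
\]
\end{lem}

\begin{proof}
Constants in this proof depend on $A$. Lemma~\ref{lem:control} gives $\|u\|_{Y^1}\lesssim1$. By \eqref{eq:inv}, there is $N$ with $N^{1/2}\|u_N\|_{L^4}\gtrsim1$. Sobolev embedding gives $\|u_N\|_{L^4}\lesssim|I|^{1/4}$, so $|I|\gtrsim N^{-2}$. Estimate \eqref{eq:interp} gives $N^{1/2}\|u_N\|_{L^4}\lesssim(N^{-1}\|u_N\|_{L^\infty})^{1/6}$, so $|u_N(t_1,x_*)|\gtrsim N$ at some point of $I\times\T^4$. By Bernstein's inequality and the equation,
\[
\|\partial_tu_N\|_{L^\infty}\lesssim N^3\|\partial_tu\|_{L^\infty H^{-1}}\lesssim N^3 .
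\]
So for small $c$, any subinterval of $I$ of length $cN^{-2}$ that contains $t_1$ will do.
\end{proof}

\section{Euclidean profiles as weak limits}\label{sec:profiles}

We identify $\dot H^1(\R^4)$ with $\{f\in L^4:\nabla f\in L^2\}$. A \emph{strong solution} of \eqref{eq:NLS} on $\R^4$ is a function that lies in $C_t\dot H^1\cap L^6_{t,x}$ on compact time intervals and satisfies Duhamel's formula. Strong solutions conserve the Euclidean energy $E_{\R^4}$; see \cite{RV} and \cite[Theorem 1.3]{KV10}.

\begin{thm}[Spacetime bounds on $\R^4$ \cite{RV,V,KV10,D}]\label{thm:R4}
Let $0<K<\infty$, with $K^2<G$ if $\mu=-1$. There is $B(K)<\infty$ such that every strong solution $v$ on an interval $I\subset\R$ with $\sup_{s\in I}\|\nabla v(s)\|_{L^2}\le K$ satisfies
\[
\int_I\int_{\R^4}|v|^6\,dy\,ds\le B(K).
\]
\end{thm}

For $\mu=+1$ this is the main theorem of \cite{RV}. For $\mu=-1$, its failure would produce, by \cite[Theorem 1.16]{KV10}, a nonzero maximal solution that is almost periodic modulo symmetries and has $\sup_s\|\nabla v(s)\|_{L^2}^2<G$. Dodson proved that no such solution exists \cite[Theorem 1.7 of the arXiv version]{D}.

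Fix $K$ as in Theorem~\ref{thm:R4}, and $A>0$. We consider periodic solutions that obey
\begin{equation}\label{eq:AK}
\sup_t\|u(t)\|_{H^1(\T^4)}\le A,\qquad\sup_t\|\nabla u(t)\|_{L^2(\T^4)}\le K .
\end{equation}
Throughout this section, $u_n$ is a solution on $[0,\tau_n]$ that satisfies \eqref{eq:AK}, and
\begin{equation}\label{eq:seq}
1\ge\tau_n\to0,\qquad\sup_nS_{[0,\tau_n]}(u_n)<\infty .
\end{equation}
By Lemma~\ref{lem:control} and subdivision, the norms $\|u_n\|_{X^1([0,\tau_n])}$ are bounded.

\begin{definition}[Frames, cf.\ \cite{IP}]
A \emph{frame} is a sequence $(N_n,t_n,x_n)$ with $N_n$ dyadic, $t_n\in[0,\tau_n]$, $x_n\in\T^4$ and $\inf_nN_n^2\tau_n>0$. In particular $N_n\to\infty$. Let $d$ be the distance on $\T^4$. Two frames are \emph{equivalent} if
\[
|\log(N_n/N_n')|+N_n^2|t_n-t_n'|+N_n\,d(x_n,x_n')
\]
is bounded, and \emph{orthogonal} if it tends to infinity. The first relation is an equivalence relation.
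\end{definition}

Given a frame, regard $u_n$ as a periodic function on $\R^4$ and set
\[
v_n(s,y)=N_n^{-1}u_n(t_n+N_n^{-2}s,\ x_n+N_n^{-1}y),\qquad s\in[a_n,b_n]:=[-N_n^2t_n,\ N_n^2(\tau_n-t_n)].
\]

\begin{prop}[Euclidean profiles]\label{prop:profile}
Along a subsequence, $a_n\to a$ and $b_n\to b$ with $-\infty\le a<b\le\infty$, and $v_n(s)\to v(s)$ in $\cS'(\R^4)$ for every $s\in(a,b)$. The limit $v$ is a strong solution on $(a,b)$ with $\iint|v|^6\le B(K)$. The limit
\[
v_-=\lim_{s\downarrow a}e^{-is\Delta}v(s)
\]
exists in $\dot H^1(\R^4)$, and $\|\nabla v(s)\|_{L^2}\lesssim_K\|\nabla v_-\|_{L^2}$ for all $s\in(a,b)$.
\end{prop}

\begin{proof}
Since $a_n\le0\le b_n$ and $b_n-a_n=N_n^2\tau_n$, we may assume that the endpoints converge to limits $a<b$. The function $v_n$ solves \eqref{eq:NLS}, and its centered period cells exhaust $\R^4$. On a period cell, scaling gives
\begin{equation}\label{eq:cell}
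\|\nabla v_n\|_{L^\infty L^2}\le K,\qquad\|v_n\|_{L^\infty L^4}\lesssim A,\qquad\|v_n\|_{L^4L^8}^4=\|u_n^2\|_{L^2L^4}^2\lesssim S_{[0,\tau_n]}(u_n).
\end{equation}
So on each ball, $v_n$ is bounded in $L^\infty H^1$ and $\partial_sv_n$ is bounded in $L^\infty H^{-1}$. By the Rellich and Arzel\`a--Ascoli theorems, a subsequence converges to some $v$ in $L^2_{\rm loc}(\R^4)$, locally uniformly in $s\in(a,b)$. The $L^4$ norms of $v_n(s)$ on unit balls are uniformly bounded. Hence the convergence also holds in $L^3_{\rm loc}$, and $v_n(s)\to v(s)$ and $F(v_n(s))\to F(v(s))$ in $\cS'$. For $\varphi\in\cS$ we may therefore pass to the limit in
\[
\la v_n(s),e^{is\Delta}\varphi\ra\Big|_{s_0}^{s_1}=-i\mu\int_{s_0}^{s_1}\la F(v_n(s)),e^{is\Delta}\varphi\ra\,ds .
\]
Thus $v$ satisfies Duhamel's formula.

By lower semicontinuity and Fatou's lemma, \eqref{eq:cell} gives $v(s)\in\dot H^1$ with $\|\nabla v(s)\|_{L^2}\le K$, and $v\in L^4((a,b);L^8)$. Consequently
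\[
\|\nabla F(v)\|_{L^2((a,b);L^{4/3})}\lesssim\|v\|_{L^4L^8}^2\|\nabla v\|_{L^\infty L^2}<\infty .
\]
The space $L^2L^{4/3}$ is dual to the endpoint Strichartz space on $\R^4$. By the Strichartz estimates \cite{KT}, $\nabla v\in C_tL^2\cap L^6L^{12/5}$, and $e^{-is\Delta}\nabla v(s)$ is Cauchy in $L^2$ as $s\downarrow a$. Sobolev embedding gives $v\in L^6_{t,x}$. So $v$ is a strong solution, and Theorem~\ref{thm:R4} applies.

Finally, for $s,s'\in(a,b)$, conservation of energy and \eqref{eq:sobR} give
\[
\tfrac14\|\nabla v(s)\|_{L^2}^2\le E_{\R^4}(v)\lesssim_K\|\nabla v(s')\|_{L^2}^2 .
\]
The first inequality uses $K^2<G$ when $\mu=-1$. Let $s'\downarrow a$.
\end{proof}

We will detect $v_-$ in the data $u_n(0)$ by testing against free waves. Let $\cS_0$ be the space of $\phi$ with $\hat\phi\in C_c^\infty(\R^4\setminus\{0\})$, where $\hat\phi(\xi)=\int e^{-iy\cdot\xi}\phi(y)\,dy$. It is dense in $\dot H^1(\R^4)$. The \emph{test wave} of $\phi\in\cS_0$ in a given frame is
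\begin{equation}\label{eq:w}
\begin{split}
w_n(t,x)&=\sum_{m\in\Lambda}N_n\big(e^{iN_n^2(t-t_n)\Delta}\phi\big)\big(N_n(x-x_n+m)\big)\\
&=\frac1{|\T^4|N_n^3}\sum_{\xi\in\Lambda^*}\hat\phi(\xi/N_n)\,e^{i\xi\cdot(x-x_n)-i(t-t_n)|\xi|^2}.
\end{split}
\end{equation}
The two expressions agree by Poisson summation. The second shows that $w_n$ is a free solution on $\T^4$ with frequencies $|\xi|\sim_\phi N_n$. By Plancherel's theorem and convergence of Riemann sums,
\begin{equation}\label{eq:norm}
\|\nabla w_n(0)\|_{L^2(\T^4)}\to\|\nabla\phi\|_{L^2(\R^4)}.
\end{equation}
Unfolding the first expression gives, for $f\in H^1(\T^4)$,
\begin{equation}\label{eq:unfold}
\la\nabla f,\nabla w_n(t_n+N_n^{-2}s)\ra=\int_{\R^4}N_n^{-2}(\nabla f)(x_n+N_n^{-1}y)\cdot\overline{\nabla e^{is\Delta}\phi(y)}\,dy .
\end{equation}

The next lemma takes the place of the extinction lemmas of \cite{IP,Yue}. As in van der Corput's classical bound for exponential sums, it suffices to apply the triangle inequality after Poisson summation.

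\begin{lem}[Extinction and orthogonality]\label{lem:ext}
For $t\in[0,\tau_n]$ and $x\in\T^4$,
\begin{equation}\label{eq:ext}
N_n^{-2}|\nabla w_n(t,x)|\lesssim_\phi\big(1+N_n^2|t-t_n|+N_n\,d(x,x_n)\big)^{-2}+\tau_n^2+N_n^{-4}.
\end{equation}
If $w_n$ and $w_n'$ are test waves in orthogonal frames, then $\la\nabla w_n'(0),\nabla w_n(0)\ra\to0$.
\end{lem}

\begin{proof}
On $\R^4$ we have
\[
|e^{is\Delta}\nabla\phi(y)|\lesssim_\phi\la s\ra^{-2}\big(1+|y|/\la s\ra\big)^{-5}.
\]
For $|s|\le1$ this holds because $e^{is\Delta}\nabla\phi$ is bounded in $\cS$. For $|s|\ge1$, the left side equals $(4\pi s)^{-2}$ times the modulus of the Fourier transform of $e^{i|\cdot|^2/4s}\nabla\phi$ at $y/2s$, and these functions are also bounded in $\cS$.

Insert this bound in the first line of \eqref{eq:w}, with $s=N_n^2(t-t_n)$. Choose representatives with $|x-x_n|=d(x,x_n)$, so that $|x-x_n+m|\ge|m|/2$. The term $m=0$ gives the first term in \eqref{eq:ext}. The other terms contribute at most a constant times
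\[
\la s\ra^{-2}\sum_{m\ne0}\big(1+N_n|m|/\la s\ra\big)^{-5}\lesssim\la s\ra^{-2}\big(\la s\ra/N_n\big)^4\le\tau_n^2+N_n^{-4}.
\]

For the second claim we may pass to subsequences. If $|\log(N_n/N_n')|\to\infty$, the Fourier supports are eventually disjoint. So assume $N_n\sim N_n'$. The inner product is independent of time, and we evaluate it at $t_n$ by \eqref{eq:unfold} with $s=0$. By \eqref{eq:ext} and the orthogonality of the frames, $N_n^{-2}(\nabla w_n')(t_n,x_n+N_n^{-1}y)$ is uniformly bounded and tends to zero for each $y$. Dominated convergence finishes the proof.
\end{proof}

\begin{prop}[The incoming wave is present in the data]\label{prop:incoming}
Along the subsequence of Proposition~\ref{prop:profile}, for every $\phi\in\cS_0$,
\[
\la\nabla u_n(0),\nabla w_n(0)\ra\to\la\nabla v_-,\nabla\phi\ra .
\]
\end{prop}

\begin{proof}
Constants in this proof may depend on $\phi$ and on the bounds \eqref{eq:AK} and \eqref{eq:seq}. Put $g_n=\nabla w_n$, which is bounded in $Y^0([0,\tau_n])$. Fix $s\in(a,b)$, and take spacetime norms over $[0,t_n+N_n^{-2}s]\times\T^4$. Since $w_n$ is a free solution, $\frac d{dt}\la\nabla u_n,g_n\ra=-i\mu\la\nabla F(u_n),g_n\ra$. Integrating and using \eqref{eq:unfold} and \eqref{eq:key}, we get
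\[
\big|\la\nabla v_n(s),\nabla e^{is\Delta}\phi\ra-\la\nabla u_n(0),\nabla w_n(0)\ra\big|\lesssim\|u_ng_n\|_{L^2}.
\]
The first inner product tends to $\la\nabla v_-,\nabla\phi\ra$ as $n\to\infty$ and then $s\downarrow a$. So it suffices to prove
\begin{equation}\label{eq:goal}
\lim_{s\downarrow a}\limsup_{n\to\infty}\|u_ng_n\|_{L^2}=0 .
\end{equation}

We first show that $\varepsilon(s):=\limsup_nN_n^{-1/2}\|g_n\|_{L^4}$ tends to zero as $s\downarrow a$. The time interval has length $N_n^{-2}(s-a_n)$, and $\|g_n(t)\|_{L^4(\T^4)}\lesssim N_n$ by Bernstein's inequality. So $\varepsilon(s)\lesssim(s-a)^{1/4}$ if $a$ is finite. If $a=-\infty$ and $s<0$, then $N_n^2|t-t_n|\ge|s|$ on the time interval, and \eqref{eq:interp} and \eqref{eq:ext} give
\[
\varepsilon(s)\lesssim\limsup_n\big(N_n^{-2}\|g_n\|_{L^\infty}\big)^{1/6}\lesssim|s|^{-1/3}.
\]

Now fix $R$ large in terms of $\phi$, and let $n$ be so large that $N_n>R^2$. Then
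\[
\|(P_Mu_n)g_n\|_{L^2}\lesssim
\begin{cases}
\tau_n^{1/2}M,&M\le R,\\
(M/N_n+1/M)^\kappa,&R<M\le N_n/R,\\
M^{-1/2}\|g_n\|_{L^4},&M>N_n/R.
\end{cases}
\]
The first bound follows from $\|P_Mu_n\|_{L^\infty}\lesssim M$. The second is \eqref{eq:bil2}, applied to the $O_\phi(1)$ dyadic pieces of $g_n$. The third follows from H\"older's inequality and \eqref{eq:str}. Summing over $M$ gives
\[
\limsup_n\|u_ng_n\|_{L^2}\lesssim R^{-\kappa}+R^{1/2}\varepsilon(s).
\]
Let $s\downarrow a$ and then $R\to\infty$ to obtain \eqref{eq:goal}.
\end{proof}

\section{Proof of the main theorems}\label{sec:main}

Both theorems follow from a uniform bound on short intervals.

\begin{thm}\label{thm:bound}
Let $A,K>0$, with $K^2<G$ if $\mu=-1$. There are $\tau>0$ and $S_*<\infty$ such that $S_I(u)\le S_*$ for every solution $u$ that satisfies \eqref{eq:AK} on a compact interval $I$ with $|I|\le\tau$.
\end{thm}

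\begin{proof}
Let $J$ be a positive integer such that the statement with $S_*=J\eta$ fails for every $\tau$. It suffices to bound $J$ in terms of $A$, $K$ and $\Lambda$. No implicit constant below depends on $J$.

After translating and shortening the time intervals, we have solutions $u_n$ on $[0,\tau_n]$ that satisfy \eqref{eq:AK}, with $1\ge\tau_n\to0$ and $S_{[0,\tau_n]}(u_n)=J\eta$. So Section~\ref{sec:profiles} applies. Divide $[0,\tau_n]$ into $J$ consecutive intervals with $S=\eta$ on each. Lemma~\ref{lem:conc} gives $c=c(A)$ and frames $(N_n^j,t_n^j,x_n^j)$, $1\le j\le J$, such that
\begin{equation}\label{eq:bubbles}
|P_{N_n^j}u_n(t,x_n^j)|\ge cN_n^j\qquad\text{for }t\in I_n^j:=[t_n^j,\ t_n^j+c(N_n^j)^{-2}].
\end{equation}
The intervals $I_n^1,\dots,I_n^J\subset[0,\tau_n]$ have disjoint interiors.

Pass to a subsequence along which any two of these frames are equivalent or orthogonal. Let $\mathcal R\subset\{1,\dots,J\}$ contain one index from each equivalence class. After a further extraction, Proposition~\ref{prop:profile} gives, for each $j\in\mathcal R$, rescaled solutions $v_n^j$, their limit $v^j$ on $(a^j,b^j)$, and its incoming wave $v_-^j$.

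\medskip
\noindent\textbf{Step 1: the size of a class.}
Fix $j\in\mathcal R$. For each $k$ in its class, we may assume, with suitable lifts of the points to $\R^4$, that
\[
N_n^k/N_n^j\to\nu_k\in(0,\infty),\qquad(N_n^j)^2(t_n^k-t_n^j)\to s_k,\qquad N_n^j(x_n^k-x_n^j)\to y_k .
\]
In the time variable of $v_n^j$, the endpoints of $I_n^k$ converge to those of $I^k:=(s_k,s_k+c\nu_k^{-2})$. Hence the intervals $I^k$ are disjoint and lie in $(a^j,b^j)$.

For $N\ge2$, the operator $P_N$ acts on periodic functions as convolution over $\R^4$ with $N^4\chi(N\cdot)$, where $\chi$ is a fixed Schwartz function. Write \eqref{eq:bubbles} in terms of $v_n^j$ and let $n\to\infty$. The rescaled kernels converge in $\cS$, so
\begin{equation}\label{eq:limit}
c\le\Big|\int_{\R^4}\nu_k^3\,\chi\big(\nu_k(y_k-y)\big)\,v^j(s,y)\,dy\Big|\qquad\text{for }s\in I^k .
\end{equation}
By H\"older's inequality, $\|v^j(s)\|_{L^6}\gtrsim c\nu_k^{1/3}$ on $I^k$. Therefore $\int_{I^k}\int_{\R^4}|v^j|^6\gtrsim c^7$. Since $\iint|v^j|^6\le B(K)$, the class has $O(c^{-7}B(K))$ elements.

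\medskip
\noindent\textbf{Step 2: the number of classes.}
Let $j\in\mathcal R$ and $s\in I^j$. By \eqref{eq:limit} with $k=j$, Sobolev embedding and Proposition~\ref{prop:profile},
\begin{equation}\label{eq:lower}
c\lesssim\|v^j(s)\|_{L^4}\lesssim\|\nabla v^j(s)\|_{L^2}\lesssim_K\|\nabla v_-^j\|_{L^2}.
\end{equation}
Choose any $\phi^j\in\cS_0$, and let $w_n^j$ be its test wave in the $j$-th frame. Expand the square in
\[
0\le\Big\|\nabla u_n(0)-\sum_{j\in\mathcal R}\nabla w_n^j(0)\Big\|_{L^2(\T^4)}^2
\]
and let $n\to\infty$. By \eqref{eq:norm}, Lemma~\ref{lem:ext} and Proposition~\ref{prop:incoming},
\[
\sum_{j\in\mathcal R}\Big(2\operatorname{Re}\la\nabla v_-^j,\nabla\phi^j\ra-\|\nabla\phi^j\|_{L^2}^2\Big)\le K^2 .
\]
Letting $\phi^j\to v_-^j$ in $\dot H^1$ gives the Bessel inequality
\[
\sum_{j\in\mathcal R}\|\nabla v_-^j\|_{L^2}^2\le K^2 .
\]
By \eqref{eq:lower}, there are $O_K(c^{-2})$ classes.

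\medskip
The two steps give $J\lesssim_Kc(A)^{-9}B(K)$, as required.
\end{proof}

\begin{proof}[Proof of Theorems~\ref{thm:def} and~\ref{thm:foc}]
Let $u$ be the maximal solution with datum $u_0$, given by Proposition~\ref{prop:lwp}. If $\mu=+1$, conservation of mass and energy gives \eqref{eq:AK} on the whole lifespan, for some $A$ and $K$. If $\mu=-1$, the hypothesis of Theorem~\ref{thm:foc} and conservation of mass give \eqref{eq:AK} with $K^2<G$.

Suppose that the lifespan has a finite right endpoint $T$. By Theorem~\ref{thm:bound}, $S_{[0,t]}(u)\le(1+T/\tau)S_*$ for all $0<t<T$. Lemma~\ref{lem:control} then extends $u$ beyond $T$, a contradiction. The symmetry $u(t)\mapsto\overline{u(-t)}$ excludes a finite left endpoint. So $u$ is global and lies in $X^1$ on every compact interval. Uniqueness, the conservation laws and continuous dependence are contained in Proposition~\ref{prop:lwp}.
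\end{proof}

\end{document}
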